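\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[ruled]{algorithm}
\usepackage{algorithmic}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{rrule}{R-Rule}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}

\title{A Short Proof of an Improved Upper Bound for SAT}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof that the satisfiability of a CNF-formula with $m$ clauses can be decided in $O^*(1.2208^m)$ time and polynomial space. This implies the $O^*(1.2226^m)$ bound of Chu, Xiao and Zhang. One observation replaces most of their case analysis: when no literal gives a good enough branching, the literals whose assignment shrinks the formula by a large amount can all be set to true at once.
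\end{abstract}

\section{Introduction}

The satisfiability problem (SAT) asks whether a formula in conjunctive normal form (CNF) has a satisfying assignment. It was the first problem shown to be NP-complete~\cite{Cook}, and it is a standard test for methods of designing exact algorithms. This paper concerns its worst-case running time in terms of the number $m$ of clauses, with no restriction on their length. Our aim is a proof that is easy to check by hand.

\subsection{Related Works}

Table~\ref{tab:history} lists the bounds in $m$ obtained by branch-and-search.\footnote{The notation $O^*$ hides factors polynomial in the input length.} The closest work to ours is that of Chu, Xiao and Zhang~\cite{CXZ}, who proved $O^*(1.2226^m)$. They point out that $O^*(1.2208^m)$ would follow if one never had to branch on a variable with three positive and three negative occurrences. We reach this bound although we still branch on such variables.

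\begin{table}[h]
\centering
\caption{Branch-and-search bounds for SAT}\label{tab:history}
\begin{tabular}{ll}
\hline
running times & references\\
\hline
$O^*(1.260^m)$ & Monien and Speckenmeyer~\cite{MS80}\\
$O^*(1.239^m)$ & Hirsch~\cite{Hirsch98,Hirsch00}\\
$O^*(1.234^m)$ & Yamamoto~\cite{Yamamoto}\\
$O^*(1.2226^m)$ & Chu, Xiao and Zhang~\cite{CXZ}\\
$O^*(1.2208^m)$ & \textbf{this paper}\\
\hline
\end{tabular}
\end{table}

Recent preprints announce subexponential algorithms for formulas of bounded clause length~\cite{OpenAI,Claude,MazorPass}. We have not checked them, and we rely on the accounts of~\cite{OpenAI,Claude} given in~\cite{Majdoddin,AfterETH}. Together with Schuler's clause shortening~\cite{Schuler}, they would give $2^{o(m)}$ for arbitrary clause length; see~\cite{AfterETH} for such a reduction. That would be asymptotically better than every entry of the table. However, the algorithms of~\cite{OpenAI,Claude} rest on polynomial interpolation or recursive contraction of tensor networks, and their proved bounds win only at astronomical input sizes~\cite{Majdoddin}. Our proof uses none of these results. It needs only resolution and the counting of occurrences.

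\subsection{The Techniques}

We keep the amortization of~\cite{CXZ}, which its authors trace to Niedermeier and Rossmanith~\cite{NR}. Formulas are divided into good and bad ones, and an expensive branching on a bad formula is repaid because both branches are good. We express this by a discount of half a clause for good formulas.

The difficulty is to branch on a good formula without losing the discount. In~\cite{CXZ} this takes nineteen labelled cases, several of which split further, and two special rules for autarkic sets. The literal to branch on is chosen there by its degree and its surroundings.

We classify literals instead by their \emph{gain}, the progress made by setting the literal to true and applying at most two reduction rules. A literal of gain at least $4.5$ is called \emph{strong}. Suppose that no literal gives a good enough branching. We show that a clause without a strong literal then looks like a clause of a bad formula, with all its literals of equal degree. It follows in a few lines that the strong literals form a nonempty autarkic set, so no branching is needed. The good formulas thus take six short cases in all.

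Looking ahead at the reduced branches, and seeking an autarkic set among the literals with a given property (the ``black and white literals principle''), are ideas of Hirsch~\cite{Hirsch98,Hirsch00}. Our bad formulas are defined by a relaxation of the definition in~\cite{CXZ}, and Lemmas~\ref{lem:measure}, \ref{lem:bad} and~\ref{lem:gain} adapt observations made there. The new step is to apply Hirsch's principle to the gain itself, through Lemma~\ref{lem:plain}.

\section{Preliminaries}

A \emph{literal} is a variable or its negation, and $\bar x$ is the negation of the literal $x$. A \emph{clause} is a set of literals with no complementary pair. A \emph{$k$-clause} has exactly $k$ literals. A \emph{formula} $\F$ is a list of $m_\F$ clauses, in which repeated clauses count separately. The \emph{literals of $\F$} are both literals of every variable that occurs in $\F$.

The \emph{degree} $d_\F(x)$, or simply $d(x)$, is the number of clauses containing $x$. Two literals form a \emph{coincident pair} if at least two clauses contain both. Setting $x=1$ gives the formula $\F_x$: the clauses containing $x$ are deleted, and $\bar x$ is deleted from the others.

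To \emph{resolve} on $x$ is to replace the clauses containing $x$ or $\bar x$ by all sets $(C\cup D)\setminus\{x,\bar x\}$, for clauses $C\ni x$ and $D\ni\bar x$, that have no complementary pair. This preserves satisfiability~\cite{DP}.

A set $X$ of literals with no complementary pair is \emph{autarkic} if every clause that contains the negation of a literal of $X$ also contains a literal of $X$. Setting the literals of $X$ to $1$ satisfies every clause that it touches, so it preserves satisfiability~\cite{MS85}.

\section{Reduction Rules}

We use four standard rules.

\begin{rrule}[1-clauses]\label{r:unit}
If $\{x\}$ is a clause, replace $\F$ by $\F_x$.
\end{rrule}

\begin{rrule}[Subsumption]\label{r:sub}
If two clauses satisfy $C\subseteq D$, delete $D$.
\end{rrule}

\begin{rrule}[Strengthening]\label{r:str}
If two clauses satisfy $x\in C$, $\bar x\in D$ and $C\setminus\{x\}\subseteq D$, delete $\bar x$ from $D$.
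\end{rrule}

\begin{rrule}[Resolution]\label{r:res}
If a literal $x$ of $\F$ has $d(x)\le1$ or $d(x)=d(\bar x)=2$, resolve on $x$.
\end{rrule}

The rules preserve satisfiability; for R-Rule~\ref{r:str}, note that $C$ and $D$ imply $D\setminus\{\bar x\}$. No rule adds a variable or increases the number of clauses, and each one removes a variable or shortens the formula. So they can be applied exhaustively in polynomial time.

\begin{defn}[Reduced formulas]
A formula is \emph{reduced} if it is nonempty, has no empty clause, and admits none of the rules.
\end{defn}

In a reduced formula, all clauses have at least two literals and all literals have degree at least $2$. Moreover, $d(x)=2$ implies $d(\bar x)\ge3$, so \emph{every variable occurs in at least five clauses}.

\section{Branch-and-Search Paradigms}

A branching has \emph{vector} $(a,b)$ if it lowers a given measure by at least $a$ in one branch and by at least $b$ in the other~\cite{FK}. We first define our measure and then give the algorithm.

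\subsection{Good formulas, bad formulas and gains}

\begin{defn}[The measure]
A formula is \emph{bad} if all its literals have degree at least $3$, all its clauses have at least three literals, and it has no coincident pair. Otherwise it is \emph{good}. Put
\[
\mu(\F)=\begin{cases} m_\F & \text{if $\F$ is bad,}\\ m_\F-\tfrac12 & \text{if $\F$ is good.}\end{cases}
\]
\end{defn}

The empty formula is bad, so $\mu\ge0$. Any step that lowers the number of clauses lowers $\mu$ by at least $\frac12$.

\begin{lemma}\label{lem:measure}
No reduction rule increases $\mu$.
\end{lemma}

\begin{proof}
It suffices to show that a step which keeps the number of clauses produces a good formula. There are two such steps. After R-Rule~\ref{r:str}, either $|C|\le2$, or $C$ and the shortened $D$ share two literals. The other step is R-Rule~\ref{r:res} when it replaces $\{x\}\cup A_1$, $\{x\}\cup A_2$, $\{\bar x\}\cup B_1$, $\{\bar x\}\cup B_2$ by all four clauses $A_i\cup B_j$. If some $A_i$ or $B_j$ has two literals, they become a coincident pair. Otherwise the new clauses have at most two literals.
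\end{proof}

\begin{defn}[Gains]
Let $z$ be a literal of a reduced formula $\F$. Among the formulas obtained from $\F_z$ by at most two applications of the rules, let $\F^*_z$ be one of least measure. The \emph{gain} of $z$ is
\[
g(z)=m_\F-\mu(\F^*_z).
\]
We call $z$ \emph{strong} if $g(z)\ge4.5$. We call it \emph{branchable} if $(g(z),g(\bar z))$ is componentwise at least one of
\[
(4.5,\,3.5),\qquad(4,\,4),\qquad(6,\,3).
\]
\end{defn}

Clearly $g(z)\ge d(z)$. Trying all sequences of at most two rule applications finds $\F_z^*$ and $g(z)$ in polynomial time.

\subsection{The algorithm and its analysis}

\begin{algorithm}[h]
\caption{SAT($\F$)}\label{alg}
\begin{algorithmic}[1]
\STATE Apply the reduction rules as long as possible.
\STATE If $\F$ is empty, return true. If it has an empty clause, return false.
\STATE If $\F$ is bad, take a literal $z$ of maximum degree and return $\mathrm{SAT}(\F_z)\vee\mathrm{SAT}(\F_{\bar z})$.
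\STATE If $\F$ has a branchable literal $z$, return $\mathrm{SAT}(\F^*_z)\vee\mathrm{SAT}(\F^*_{\bar z})$.
\STATE Set all strong literals to $1$ and call SAT on the resulting formula.
\end{algorithmic}
\end{algorithm}

The analysis of Algorithm~\ref{alg} rests on two lemmas, which are proved in Section~\ref{sec:detail}.

\begin{lemma}\label{lem:bad}
If $\F$ is reduced and bad, then line~3 has vector $(4,3)$ or $(3.5,3.5)$ with respect to~$\mu$.
\end{lemma}

\begin{lemma}\label{lem:good}
If $\F$ is reduced and good and has no branchable literal, then its strong literals form a nonempty autarkic set.
\end{lemma}

\begin{theorem}\label{thm:main}
SAT can be solved deterministically in $O^*(1.2208^m)$ time and polynomial space. In particular, it can be solved in $O^*(1.2226^m)$ time.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:good}, line~5 preserves satisfiability and lowers $\mu$. By Lemma~\ref{lem:measure}, line~1 does not raise $\mu$. In line~4 the formula is good, so $\mu(\F)-\mu(\F_z^*)=g(z)-\frac12$, and likewise for $\bar z$. Together with Lemma~\ref{lem:bad}, this shows that every branching has vector $(4,3)$, $(3.5,3.5)$ or $(5.5,2.5)$. For $\alpha=1.2208$ we have
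\[
\alpha^{-4}+\alpha^{-3}<0.9999,\qquad 2\alpha^{-3.5}<0.995,\qquad \alpha^{-5.5}+\alpha^{-2.5}<0.942.
\]
By induction on $2\mu$, the algorithm is correct and its search tree has at most $\alpha^{\mu(\F)}\le\alpha^m$ leaves. The tree has depth at most $2m$, and each node takes polynomial time.
\end{proof}

\section{Some Properties}

Consider resolving on a literal $y$ of degree at most $1$. If $d(y)=0$, this deletes the clauses containing $\bar y$. If $y$ lies in a single clause $D$, it deletes $D$, replaces $\bar y$ by $D\setminus\{y\}$ in the other clauses, and discards those that acquire a complementary pair. In both cases:
\begin{itemize}
\item at least one clause is lost, and each surviving clause keeps its literals other than $\bar y$;
\item the degree of a literal can rise only if that literal lies in $D$ and $d(\bar y)\ge2$.
\end{itemize}
The next lemma turns these facts into bounds on gains.

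\begin{lemma}\label{lem:gain}
Let $z$ be a literal of a reduced formula $\F$. Let $\G$ be $\F_z$, or the result of resolving on one literal of degree at most $1$ in $\F_z$. Suppose that $m_\G\le m_\F-r$ for an integer $r\le4$. Let $w$ be a literal of $\F$ whose variable was neither assigned nor resolved on.
\begin{enumerate}
\item[(a)] If $d_\G(w)\le2$, then $g(z)\ge r+\frac12$.
\item[(b)] If $d_\G(w)\le1$, then $g(z)\ge r+1$.
\item[(c)] If $w$ lies in exactly one clause of $\G$, this clause has at least three literals, and $d_\G(\bar w)\ge2$, then $g(z)\ge r+\frac32$.
\end{enumerate}
\end{lemma}

\begin{proof}
Parts (a) and (b) are immediate if more than $r$ clauses were lost. Otherwise the variable of $w$, which occurs in at least five clauses of $\F$, still occurs in $\G$. Then $\G$ is good in~(a), and resolving on $w$ removes another clause in~(b).

For (c), let $D$ be the clause containing $w$, and resolve on $w$. Either at least two clauses are lost, or one is lost and two of the new clauses contain $D\setminus\{w\}$. In the latter case there is a coincident pair, so the result is good.
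\end{proof}

\section{Detailed Branching Operations}\label{sec:detail}

\subsection{$\F$ is a bad formula}

\begin{proof}[Proof of Lemma~\ref{lem:bad}]
Here $\mu(\F)=m_\F$ and all degrees are at least $3$. If $d(z)\ge4$, the vector is $(4,3)$. Otherwise all degrees equal $3$. As there is no coincident pair, a literal that shares a clause with $z$ has degree $2$ in $\F_z$. So $\F_z$ is good and has measure $m_\F-3.5$. The same holds for $\F_{\bar z}$.
\end{proof}

\subsection{$\F$ is a good formula}

Throughout this subsection, \emph{$\F$ is reduced and good and has no branchable literal}. The labels (a), (b) and (c) refer to Lemma~\ref{lem:gain}. When no $\G$ is named, it is the formula obtained just by setting the literal whose gain is being bounded.

\begin{lemma}\label{lem:two}
$\F$ has no $2$-clause.
\end{lemma}

\begin{proof}
Suppose that $\{y,z\}$ is a clause, with $d(y)\le d(z)$. By R-Rule~\ref{r:str}, no clause contains both $y$ and $\bar z$, or both $\bar y$ and $z$. Since $\F_{\bar z}$ has the $1$-clause $\{y\}$, we get
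\[
g(\bar z)\ge d(\bar z)+d(y).
\]
In each of the following cases we find a branchable literal, which is a contradiction.

\medskip\noindent\textbf{Case 1.} $d(y)\ge3$: Then $g(\bar z)\ge5$. Also $g(z)\ge3.5$, because either $d(z)\ge4$, or $d(y)=d(z)=3$ and (a) applies to $y$ with $r=3$.

\medskip\noindent\textbf{Case 2.} $d(y)=2<d(z)$: Then $g(\bar z)\ge4$, and (b) applied to $y$ with $r=3$ gives $g(z)\ge4$.

\medskip\noindent\textbf{Case 3.} $d(y)=d(z)=2$: Then $d(\bar y),d(\bar z)\ge3$, so $g(\bar z)\ge5$. Let $D$ be the other clause containing $y$. It contains neither $\bar z$ nor, by R-Rule~\ref{r:sub}, $z$. If $|D|\ge3$, then (c) applied to $y$ with $r=2$ gives $g(z)\ge3.5$.

If $D=\{y,t\}$, then $\F_{\bar y}$ has the $1$-clauses $\{z\}$ and $\{t\}$. Setting $\bar y$, $z$ and $t$ to $1$ deletes the clauses containing $\bar y$, the two clauses containing $z$, and $D$. So $g(\bar y)\ge6$, while (b) applied to $z$ with $r=2$ gives $g(y)\ge3$.
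\end{proof}

\begin{lemma}\label{lem:plain}
Let $C$ be a clause of $\F$ with no strong literal. Then the literals of $C$ all have degree $3$ or all have degree $4$, and no two of them form a coincident pair.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:two}, $|C|\ge3$. We first note that
\begin{equation}\label{eq:star}
\text{for distinct $y,z\in C$, some clause contains $y$ but not $z$.}
\end{equation}
Otherwise, set $z=1$ and resolve on $y$ if its variable still occurs. This deletes all clauses containing $y$ or $\bar y$. There are at least five of them, so $z$ would be strong.

Let $k$ be the largest degree of a literal in $C$. Since $g(z)\ge d(z)$, we have $k\le4$.

\medskip\noindent\textbf{Case 1.} $k=4$: Let $z\in C$ have degree $4$. By (a) with $r=4$, every other $y\in C$ has degree at least $3$ in $\F_z$. Thus $d(y)=4$, and $C$ is the only clause containing both $y$ and $z$. Any literal of $C$ can now serve as $z$, which proves the claim.

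\medskip\noindent\textbf{Case 2.} $k=3$: If the claim fails, there are distinct $y,z\in C$ with $d(z)=3$ such that $d(y)=2$, or $d(y)=3$ and $y,z$ form a coincident pair. In both situations, by~\eqref{eq:star}, exactly one clause $D$ contains $y$ but not $z$. Choose $w\in C\setminus\{y,z\}$, outside $D$ if possible. Then $w$ has degree at most $2$ in $\F_z$.

Suppose that $w\notin D$, or that $\bar y$ has degree at most $1$ in $\F_z$. Let $\G$ be the result of resolving on $y$ in $\F_z$. This does not raise the degree of $w$, so (a) with $r=4$ makes $z$ strong.

Otherwise $C\setminus\{z\}\subseteq D$, and $\bar y$ has degree at least $2$ in $\F_z$. By R-Rule~\ref{r:str}, $\bar z\notin D$, so $D$ still has at least three literals in $\F_z$. Now (c) applied to $y$ with $r=3$ makes $z$ strong. Either way we have a contradiction.

\medskip\noindent\textbf{Case 3.} $k=2$: We show that this cannot happen. Each $y\in C$ lies in exactly one other clause $D_y$, and $D_y\cap C=\{y\}$ by~\eqref{eq:star}. Take distinct $z,y,w\in C$, and let $\G$ be the result of resolving on $y$ in $\F_z$. The clauses $C$, $D_z$ and $D_y$ are lost, and $d_\G(w)\le1$. So (b) with $r=3$ gives $g(z)\ge4$. The same holds for every literal of $C$.

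Next, $\bar u\notin D_v$ for all $u,v\in C$. Indeed, $d(\bar u)\ge3$, so $\bar u\in D_v$ would give $g(\bar u)\ge4$ by (b) applied to $v$, and $u$ would be branchable.

If $\G$ has lost a fourth clause, then (a) applied to $w$ with $r=4$ makes $z$ strong. If not, it has lost only $C$, $D_z$ and $D_y$, none of which contains $\bar w$. Hence $d_\G(\bar w)\ge3$. Also $D_w$ is unchanged in $\G$, since it contains none of $z,\bar z,y,\bar y$. So (c) applied to $w$ with $r=3$ makes $z$ strong, again a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:good}]
If there were no strong literal, Lemmas~\ref{lem:two} and~\ref{lem:plain} would show that $\F$ is bad. So strong literals exist.

Let $z$ be strong. Since $z$ is not branchable, $g(\bar z)<3.5$. In particular, $\bar z$ is not strong, and $d(\bar z)\le3$. Suppose that some clause $C\ni\bar z$ has no strong literal. By Lemma~\ref{lem:plain}, all its literals have degree $3$. Any other literal of $C$ then has degree at most $2$ in $\F_{\bar z}$, and (a) gives $g(\bar z)\ge3.5$, a contradiction. So every clause containing $\bar z$ contains a strong literal, and the set of strong literals is autarkic.
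\end{proof}

\section{Conclusion}

Defining the autarkic set by gains instead of degrees reduces the choice of a branching literal to a statement about a single clause. This shortens the proof of the $O^*(1.2226^m)$ bound and lowers the base to $1.2208$. The bottleneck is now the vector $(4,3)$, which already arises from one variable with four positive and three negative occurrences. A better base by this method would require amortizing those branchings too.

\end{document}
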